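\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\R}{\mathcal{R}}
\allowdisplaybreaks

\title{The Laplacian for intersection numbers on $\Mbar_{g,n}$\\
from one linear combination of Virasoro constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosse, Hock and Wulkenhaar found a second-order differential operator whose
exponential generates the intersection numbers of $\psi$-classes on
$\Mbar_{g,n}$, one genus at a time. They reached it by solving the non-planar
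sector of a matricial quantum field theory. We give a short proof of their
formula, including all coefficients. When the coupling of $\tau_0$ is set to
zero, one linear combination of the Virasoro constraints has the same
first-order part as the dilaton equation. Subtracting the two leaves a heat
equation in which the genus parameter is the time.
\end{abstract}

\section{Advertisement}

The purpose of this note is a direct proof of the main theorem of \cite{GHW}.

\begin{theorem}[Grosse--Hock--Wulkenhaar]\label{thm:main}
Let $t_0,t_2,t_3,\dots$ be formal parameters and $T_0:=1-t_0$. For $g\geq2$ put
\[
F_g(t):=\sum_{\sum_{i\geq2}(i-1)k_i=3g-3}
\frac{\langle\tau_2^{k_2}\cdots\tau_{3g-2}^{k_{3g-2}}\rangle_g}
{T_0^{\,2g-2+\sum_ik_i}}\prod_{i=2}^{3g-2}\frac{t_i^{k_i}}{k_i!}.
\]
Then the following identity of formal power series in $N^{-2}$ holds:
\begin{equation}\label{main}
\boxed{\ \exp\Big(\sum_{g=2}^\infty N^{2-2g}F_g(t)\Big)
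=\exp\Big(\frac{-\Delta_t+F_2(t)}{N^2}\Big)1\ }
\end{equation}
Here
\begin{equation}\label{F2}
F_2(t)=\frac{7}{240}\,\frac{t_2^3}{3!\,T_0^5}
+\frac{29}{5760}\,\frac{t_2t_3}{T_0^4}+\frac1{1152}\,\frac{t_4}{T_0^3},
\end{equation}
and the Laplacian is given by
\begin{align}
-\Delta_t={}&
\Big(\frac{2t_2^3}{45T_0^3}+\frac{37t_2t_3}{1050T_0^2}+\frac{t_4}{210T_0}\Big)
\frac{\partial^2}{\partial t_0^2}
+\Big(\frac{2t_2^3}{27T_0^4}+\frac{1097t_2t_3}{12600T_0^3}
+\frac{41t_4}{2520T_0^2}\Big)\frac{\partial}{\partial t_0}
\nonumber\\
&+\sum_{k\geq2}\Big(\Big(\frac{2t_2^2}{45T_0^3}+\frac{2t_3}{105T_0^2}\Big)t_{k+1}
+\frac{t_2\R_{k+1}}{2T_0}+\frac{3\R_{k+2}}{2(2k+3)}\Big)
\frac{\partial^2}{\partial t_k\partial t_0}
\nonumber\\
&+\sum_{k,l\geq2}\Big(\frac{t_2t_{k+1}t_{l+1}}{90T_0^3}
+\frac{t_{k+1}\R_{l+1}+t_{l+1}\R_{k+1}}{4T_0}
+\frac{(2k{+}1)!!\,(2l{+}1)!!\,\R_{k+l+1}}{4\,(2k{+}2l{+}1)!!}\Big)
\frac{\partial^2}{\partial t_k\partial t_l}
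\nonumber\\
&+\sum_{k\geq2}\Big(\Big(\frac{19t_2^2}{540T_0^4}+\frac{5t_3}{252T_0^3}\Big)t_{k+1}
+\frac{t_2\R_{k+1}}{48T_0^2}+\frac{\R_{k+2}}{16(2k+3)T_0}
+\frac{t_2t_{k+2}}{90T_0^3}+\frac{\R_{k+2}}{2T_0}\Big)
\frac{\partial}{\partial t_k},
\label{Delta}
\end{align}
where, with $B_{n,l}$ the Bell polynomials,
\begin{equation}\label{Rm}
\R_m:=\frac23\sum_{k=1}^m\frac{(2m-1)!!\,k\,t_{k+1}}{(2k+3)!!\,T_0}
\sum_{l=0}^{m-k}\frac{l!}{(m-k)!}
B_{m-k,l}\Big(\Big\{\frac{j!\,t_{j+1}}{(2j+1)!!\,T_0}\Big\}_{j\geq1}\Big).
\end{equation}
\end{theorem}

The operator acts on $\mathbb{Q}[T_0^{-1},t_2,t_3,\dots]$, where only finitely
many of its terms contribute on any given element. We have corrected one
misprint: the first denominator in the double sum is $90T_0^3$, whereas the
arXiv text of \cite{GHW} has $90T_0^2$ (see Remark~\ref{rem:misprint}).

Behind the long expression \eqref{Delta} is a short one. Let $Z$ be the
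Witten--Kontsevich partition function with times $s_k$, let $\hbar=N^{-2}$
and $J_k=(2k+1)!!\,\partial/\partial s_k$. We shall see that
\[
\frac{\partial Z}{\partial\hbar}=\frac14\sum_{i,j\geq0}r_{i+j+1}\,J_iJ_jZ
\qquad\text{at } s_0=0,
\]
where the $r_n$ are the Taylor coefficients of a quotient of two explicit
power series. Theorem~\ref{thm:main} is this equation written out in coordinates.

\section{Introduction}

Witten conjectured \cite{Wit} and Kontsevich proved \cite{Kon} that the
intersection numbers of $\psi$-classes are governed by the KdV hierarchy. An
equivalent statement is that $Z$ satisfies the Virasoro constraints
\cite{DVV,FKN}; see also \cite{Wit2,Mir} for proofs in this form. Itzykson and
Zuber \cite{IZ} introduced the moment variables in which each genus $g\geq2$
is described by the finite expression $F_g(t)$.

Morozov and Shakirov \cite{MS} showed, for the Hermitian matrix model, that one
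can add up Virasoro constraints so that a grading operator appears, and then
solve the resulting equation by an exponential. Alexandrov \cite{Al1} did this
for $Z$, and later included $\kappa$-classes \cite{Al2}. His operators raise
$2g-2+n$ rather than $g$, and he reported in \cite{Al1} that he had not
succeeded in making the formula display the polynomial structure in the moment
variables. Kostov and Orantin \cite[App.~A]{KO} and Zhang and Zhou \cite{ZZ}
work in such variables, and turn the constraints into recursions for the free
energies.

Theorem~\ref{thm:main} combines the exponential form with the moment
variables. The only proof we know of is the one in \cite{GHW}. It starts from
the Dyson--Schwinger equations and the planar solution of the $\Phi^3$-model.
It then constructs a boundary creation operator, inverts an integral operator
by a residue formula, and uses the symmetry of topological recursion \cite{EO}
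to show that the one-point functions derive from free energies. An exchange of
residues gives the Laplacian. Finally, Kontsevich's theorem identifies the
free energies with generating functions of intersection numbers.

We use Kontsevich's theorem at the beginning instead, in its Virasoro form. The
free energies then exist from the outset, and no correlation function has to be
constructed. What remains is to choose the right combination of constraints.
This is the method of \cite{MS,Al1} with a different choice: we aim at the
operator that counts the genus, and we allow multipliers that are rational in
the times. At $s_0=0$ they are found by dividing two power series.

Several ingredients are borrowed. That quotient of series occurs in
\cite[sec.~5.2]{GHW} as the outcome of the residue computation, and so does the
last step of splitting off genus one and integrating in $\hbar$. Constraints
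equivalent to our \eqref{Vir0} are derived in \cite[sec.~5.3]{GHW} after the
theorem has been proved. The device of setting $s_0=0$ and expressing
$\partial/\partial s_0$ through the other derivatives appears in
\cite[sec.~2.3]{ZZ} for one-dimensional gravity. The contribution of this note
is the direct route from the classical constraints to \eqref{main}. No
statement of \cite{GHW} is used. Its results on correlation functions of the
$\Phi^3$-model are not needed for Theorem~\ref{thm:main} and are not reproved.

Section~\ref{sec:prev} states the classical input and section~\ref{sec:proof}
contains the proof. The expansion of the operator into the terms of
\eqref{Delta} is carried out in Appendix~\ref{app}.

\section{Summary of previous results}\label{sec:prev}

\subsection{Setup}

For $2g-2+n>0$ let
$\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g
=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$, and let the bracket be zero
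otherwise. For dimensional reasons it vanishes unless
\begin{equation}\label{dim}
\sum_{i=1}^n(d_i-1)=3g-3.
\end{equation}
With $\hbar=N^{-2}$, the partition function is
\[
Z:=\exp\Big(\sum_{g\geq0}\sum_{n\geq1}\frac{\hbar^{g-1}}{n!}
\sum_{d_1,\dots,d_n\geq0}\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,
s_{d_1}\cdots s_{d_n}\Big)\ \in\ \mathbb{Q}[\hbar^{\pm1}][[s_0,s_1,\dots]].
\]
We write $\partial_k:=\partial/\partial s_k$ and $J_k:=(2k+1)!!\,\partial_k$,
and we set $(-1)!!=1$.

\subsection{The constraints}

\begin{theorem}[\cite{Wit,Kon,DVV}]\label{thm:WK}
The series $Z$ satisfies the string and dilaton equations
\begin{align}
\partial_0Z&=\Big(\sum_{k\geq0}s_{k+1}\partial_k+\frac{s_0^2}{2\hbar}\Big)Z,
\label{string}\\
\sum_{k\geq0}(\delta_{k,1}-s_k)\,\partial_kZ
&=\Big(2\hbar\frac{\partial}{\partial\hbar}+\frac1{24}\Big)Z,
\label{dilaton}
\end{align}
and for every $n\geq0$ the Virasoro constraint
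\begin{equation}\label{Vir}
\sum_{k\geq0}\frac{\delta_{k,1}-s_k}{(2k-1)!!}\,J_{k+n}Z
=\Big(\frac\hbar2\sum_{\substack{i,j\geq0\\ i+j=n-1}}J_iJ_j
+\frac{\delta_{n,0}}8\Big)Z.
\end{equation}
\end{theorem}

In terms of brackets, \eqref{dilaton} says that $\langle\tau_1\rangle_1=\frac1{24}$
and that inserting $\tau_1$ into a stable bracket of genus $g$ with $n$ entries
multiplies it by $2g-2+n$. Nothing else about $\Mbar_{g,n}$ will be used.

\section{From the constraints to the Laplacian}\label{sec:proof}

\subsection{Change of variables}

To match the notation of Theorem~\ref{thm:main} we rename $s_1=t_0$ and
$s_k=t_k$ for $k\geq2$. In particular $\partial_1=\partial/\partial t_0$,
while $\partial_0$ always means $\partial/\partial s_0$. Let
$\mathcal{Z}^{stable}$ denote the left-hand side of \eqref{main}.

\begin{lemma}\label{lem:slice}
The restriction $U:=Z|_{s_0=0}$ equals $T_0^{-1/24}\,\mathcal{Z}^{stable}$.
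\end{lemma}

\begin{proof}
Only brackets with all $d_i\geq1$ contribute. By \eqref{dim} there are none in
genus $0$. In genus $1$ there are only
$\langle\tau_1^m\rangle_1=(m-1)!/24$, which sum to $-\frac1{24}\log T_0$. For
$g\geq2$, take a bracket with $n$ entries, all with $d_i\geq2$, and put
$p=2g-2+n$. Inserting $\tau_1^m$ multiplies it by $p(p+1)\cdots(p+m-1)$, and
the sum of these factors against $t_0^m/m!$ is $T_0^{-p}$. This gives $F_g(t)$.
\end{proof}

\begin{definition}
Put $\varrho_0:=T_0$ and $\varrho_l:=-t_{l+1}/(2l+1)!!$ for $l\geq1$. Define
$r_n\in\mathbb{Q}[T_0^{-1},t_2,t_3,\dots]$ by
\begin{equation}\label{r}
\Big(\sum_{n\geq0}r_nx^n\Big)\Big(\sum_{l\geq0}\varrho_lx^l\Big)
=\sum_{m\geq0}\frac{\varrho_m}{2m+3}\,x^m .
\end{equation}
\end{definition}

Clearly $r_0=\frac13$. Give $t_0$ weight $0$ and $t_k$ weight $k-1$ for
$k\geq2$. Then $\varrho_n$ and $r_n$ are homogeneous of weight $n$. So in each
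sum below only finitely many terms contribute to a given monomial in $t$, and
the sums may be rearranged freely.

\subsection{The heat equation}

\begin{proposition}\label{prop:heat}
At $s_0=0$, the restriction being taken after differentiation, one has
\begin{equation}\label{heat}
\frac{\partial Z}{\partial\hbar}=\frac14\sum_{i,j\geq0}r_{i+j+1}\,J_iJ_jZ .
\end{equation}
\end{proposition}

\begin{proof}
At $s_0=0$ the terms $k=0$ on the left of \eqref{Vir} and \eqref{dilaton}
vanish, and these equations become
\begin{align}
\sum_{l\geq0}\varrho_l\,J_{l+n+1}Z
&=\frac\hbar2\sum_{i+j=n-1}J_iJ_jZ+\frac{\delta_{n,0}}8Z,\label{Vir0}\\
\sum_{m\geq0}\frac{\varrho_m}{2m+3}\,J_{m+1}Z
&=2\hbar\frac{\partial Z}{\partial\hbar}+\frac1{24}Z.\label{dil0}
\end{align}
Multiply \eqref{Vir0} by $r_n$ and sum over $n\geq0$. By \eqref{r}, the
left-hand side becomes that of \eqref{dil0}. Hence
\[
2\hbar\frac{\partial Z}{\partial\hbar}+\frac1{24}Z
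=\frac\hbar2\sum_{i,j\geq0}r_{i+j+1}J_iJ_jZ+\frac{r_0}8Z .
\]
The undifferentiated terms cancel because $r_0=\frac13$. Divide by $2\hbar$.
\end{proof}

\subsection{The Laplacian}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first remove $\partial_0$ from \eqref{heat}. The string equation
\eqref{string} can be written as
\[
\partial_0Z=DZ+\frac{s_0^2}{2\hbar T_0}Z,\qquad
D:=\frac1{T_0}\sum_{k\geq1}t_{k+1}\partial_k .
\]
Since $D$ does not involve $s_0$, comparing powers of $s_0$ gives
$Z=U+s_0DU+\frac12s_0^2D^2U+O(s_0^3)$. Thus \eqref{heat} reads
$\partial U/\partial\hbar=HU$, where
\begin{equation}\label{H}
H:=c_{00}D^2+2\sum_{k\geq1}c_{0k}\,\partial_kD
+\sum_{k,l\geq1}c_{kl}\,\partial_k\partial_l,\qquad
c_{ij}:=\tfrac14(2i+1)!!\,(2j+1)!!\,r_{i+j+1}.
\end{equation}
By Lemma~\ref{lem:slice},
\[
\frac{\partial\mathcal{Z}^{stable}}{\partial\hbar}=\tilde H\mathcal{Z}^{stable},
\qquad \tilde H:=T_0^{1/24}\circ H\circ T_0^{-1/24}.
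\]
The operator $\tilde H$ is independent of $\hbar$, and
$\mathcal{Z}^{stable}=1+\hbar F_2+\dots$ is a power series in $\hbar$.
Comparing coefficients gives
\[
\mathcal{Z}^{stable}=\exp(\hbar\tilde H)\,1 .
\]
In particular $F_2=\tilde H1$ is the term of order zero in $\tilde H$. By
Lemma~\ref{lem:coeff}, which is an application of the Leibniz rule, this term
is \eqref{F2} and the remaining terms are \eqref{Delta}.
\end{proof}

\begin{example}
As a check we compute $\langle\tau_7\rangle_3$, the coefficient of $t_7/T_0^5$
in $\frac12(-\Delta_t+F_2)F_2$. The variable $t_7$ enters only through
$\R_6=\frac4{195}\frac{t_7}{T_0}+\dots$, which multiplies
$\partial_4\partial_1$, $\partial_4$ and $\partial_2\partial_3$. In this order
the contributions are
\[
\frac12\cdot\frac4{195}\Big(\frac3{22}\cdot\frac3{1152}
+\frac{89}{176}\cdot\frac1{1152}+\frac5{66}\cdot\frac{29}{5760}\Big)
=\frac1{82944}.
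\]
This is the known value $1/(24^3\,3!)$ from \cite{IZ}.
\end{example}

\section{Summary}

The Laplacian is obtained in three steps.
\begin{enumerate}
\item Set $s_0=0$ and add the Virasoro constraints with the multipliers $r_n$.
The dilaton equation turns the first-order part into the derivative with
respect to the genus parameter.
\item Eliminate $\partial_0$ by the string equation. This gives the operator
$H$ of \eqref{H}.
\item Conjugate by the genus-one factor $T_0^{-1/24}$. The result is
$-\Delta_t+F_2$.
\end{enumerate}
The genus-two numbers in \eqref{F2} are not an input. They are produced by the
third step.

\appendix
\section{Lemmas relevant for Theorem~\ref{thm:main}}\label{app}

The Bell polynomials are defined by
$\frac1{l!}\big(\sum_{j\geq1}y_j\frac{x^j}{j!}\big)^l
=\sum_{n\geq0}B_{n,l}(\{y_j\})\frac{x^n}{n!}$.

\begin{lemma}\label{lem:R}
For $m\geq1$ one has $\R_m=(2m-1)!!\,r_m$. In particular
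\[
\R_1=\frac{2t_2}{45T_0},\qquad
\R_2=\frac{2t_2^2}{45T_0^2}+\frac{4t_3}{105T_0},\qquad
\R_3=\frac{2t_2^3}{27T_0^3}+\frac{34t_2t_3}{315T_0^2}+\frac{2t_4}{63T_0}.
\]
\end{lemma}

\begin{proof}
Put $a_j:=-\varrho_j/\varrho_0=t_{j+1}/((2j+1)!!\,T_0)$ and
$A:=\sum_{j\geq1}a_jx^j$. Since $\frac13-\frac1{2k+3}=\frac23\frac k{2k+3}$,
equation \eqref{r} gives
\[
\sum_{m\geq1}r_mx^m=\frac23\sum_{k\geq1}\frac{k\,a_k}{2k+3}x^k\cdot\sum_{l\geq0}A^l .
\]
The coefficient of $x^n$ in $A^l$ is $\frac{l!}{n!}B_{n,l}(\{j!\,a_j\})$, which
yields \eqref{Rm}. The listed values follow from $r_1=\frac2{15}a_1$,
$r_2=\frac4{21}a_2+r_1a_1$ and $r_3=\frac29a_3+r_1a_2+r_2a_1$.
\end{proof}

\begin{lemma}\label{lem:coeff}
The operator $\tilde H$ is the sum of the right-hand sides of \eqref{Delta}
and \eqref{F2}.
\end{lemma}

\begin{proof}
All indices $k,l$ are at least $1$. Write $D=\sum_lu_l\partial_l$ with
$u_l=t_{l+1}/T_0$. Then $\partial_ku_l=(\delta_{k,l+1}+\delta_{k,1}u_l)/T_0$,
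so \eqref{H} is $H=\sum_{k,l}g^{kl}\partial_k\partial_l+\sum_kb^k\partial_k$ with
\begin{align*}
g^{kl}&=c_{00}u_ku_l+c_{0l}u_k+c_{0k}u_l+c_{kl},\\
b^k&=\big(c_{00}(u_{k+1}+u_1u_k)+2c_{0,k+1}+2c_{01}u_k\big)/T_0 .
\end{align*}
Conjugation replaces $\partial_1$ by $\partial_1+\frac1{24T_0}$ and fixes the
other $\partial_k$. Therefore
\begin{equation}\label{Htilde}
\tilde H=\sum_{k,l}g^{kl}\partial_k\partial_l
+\sum_k\Big(b^k+\frac{g^{1k}}{12T_0}\Big)\partial_k
+\Big(\frac{25\,g^{11}}{576\,T_0^2}+\frac{b^1}{24T_0}\Big).
\end{equation}
By Lemma~\ref{lem:R},
\[
c_{00}=\frac{t_2}{90T_0},\qquad c_{0k}=\frac{\R_{k+1}}4,\qquad
c_{kl}=\frac{(2k+1)!!\,(2l+1)!!}{4\,(2k+2l+1)!!}\,\R_{k+l+1}.
\]
For $k,l\geq2$ this makes $g^{kl}$ the summand in the third line of
\eqref{Delta}. Inserting $\R_2$ gives, for all $k\geq1$,
\begin{align*}
2g^{1k}&=\Big(\frac{2t_2^2}{45T_0^3}+\frac{2t_3}{105T_0^2}\Big)t_{k+1}
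+\frac{t_2\R_{k+1}}{2T_0}+\frac{3\R_{k+2}}{2(2k+3)},\\
b^k&=\Big(\frac{t_2^2}{30T_0^4}+\frac{2t_3}{105T_0^3}\Big)t_{k+1}
+\frac{t_2t_{k+2}}{90T_0^3}+\frac{\R_{k+2}}{2T_0}.
\end{align*}
For $k\geq2$, the expression $2g^{1k}$ is the summand in the second line of
\eqref{Delta}. The expression $b^k+g^{1k}/(12T_0)$ is the summand in the fourth
line, because $\frac1{30}+\frac1{540}=\frac{19}{540}$ and
$\frac2{105}+\frac1{1260}=\frac5{252}$.

For $k=1$ we insert $\R_2$ and $\R_3$ and find
\[
g^{11}=\frac{2t_2^3}{45T_0^3}+\frac{37t_2t_3}{1050T_0^2}+\frac{t_4}{210T_0},
\qquad
b^1=\frac{19t_2^3}{270T_0^4}+\frac{53t_2t_3}{630T_0^3}+\frac{t_4}{63T_0^2}.
\]
Hence
\begin{align*}
b^1+\frac{g^{11}}{12T_0}
&=\frac{2t_2^3}{27T_0^4}+\frac{1097t_2t_3}{12600T_0^3}+\frac{41t_4}{2520T_0^2},\\
\frac{25\,g^{11}}{576\,T_0^2}+\frac{b^1}{24T_0}
&=\frac{7t_2^3}{1440T_0^5}+\frac{29t_2t_3}{5760T_0^4}+\frac{t_4}{1152T_0^3}.
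\end{align*}
Together with $g^{11}$, these are the first line of \eqref{Delta} and the
right-hand side of \eqref{F2}. All terms of \eqref{Htilde} are now accounted for.
\end{proof}

\begin{remark}\label{rem:misprint}
The exponent $3$ in the term $t_2t_{k+1}t_{l+1}/(90T_0^3)$ is forced. With
exponent $2$, the coefficient of $N^{-4}$ on the right of \eqref{main} would
change by
\[
\frac{t_2(T_0-1)}{180\,T_0^3}\sum_{k,l\geq2}t_{k+1}t_{l+1}\partial_k\partial_lF_2
=\frac{t_2(T_0-1)}{180\,T_0^3}
\Big(\frac{7t_2t_3^2}{240T_0^5}+\frac{29t_3t_4}{2880T_0^4}\Big)\neq0 .
\]
The intermediate formulae in \cite[sec.~5.2]{GHW} also give the exponent $3$,
so the discrepancy there is only typographical.
\end{remark}

\end{document}
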